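\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{teo}[definition]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathscr M}
\newcommand{\n}{\mathfrak n}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\title[Nice dimensions for corners and composed maps]{The nice dimensions for manifolds with corners and for composed maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
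We determine all the pairs $(n,p)$ for which the stable maps from a compact $n$-manifold with boundary, or with corners of any depth, to a $p$-manifold are dense. For manifolds with boundary, density holds if and only if $n\le p$ and $6n<5p+7$, or $n>p$ and $p\le4$. This is the counterpart of Mather's determination of the nice dimensions. The range is governed by the action of the logarithmic vector fields of the boundary on its sections by the fibres of a map. Finally we apply the same criterion to discriminants and find all the triples $(n,p,q)$ with $n\ge p$ for which stable compositions $N^n\to P^p\to Q^q$ are dense.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map is stable when every nearby map differs from it by diffeomorphisms of the source and the target. Whitney showed that stable maps are dense in the first dimensions that he studied, and Thom discovered that this fails for maps between $9$-manifolds. For a closed source the question was settled by Mather (\cite{MaV}, \cite{MaVI}), who proved that density depends only on the dimensions and listed the pairs for which it holds, the \emph{nice dimensions}. A recent account is \cite{Ruas}.

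The same question arises when the source has boundary or corners. Several parts of the theory have been carried over to this setting. Von Essen (\cite{Essen}) treated infinitesimal stability on manifolds with boundary, and Damon's theorems (\cite{Damon}) provide the local theory. Functions on boundaries and corners were classified by Arnold (\cite{Arnold}) and Siersma (\cite{Siersma}). Maps from surfaces and $3$-manifolds with boundary to surfaces are well understood, see \cite{BG} and \cite{SY}. Hamada, Hayano and Teramoto (\cite{HHT}) classified the germs of equality and inequality constraints which occur in generic families with at most four parameters, and the fibres of a map on a manifold with corners form a family of this kind. To our knowledge, however, the dimensions in which stable maps are dense have not been determined, even for a smooth boundary.

In this paper we determine them in all cases. Let $N$ be a compact $n$-manifold with corners and let $r\ge1$ be its \emph{depth}, the largest codimension of a corner, so that $r=1$ means a nonempty smooth boundary. Let $P$ be a $p$-manifold without boundary. We prove in Theorem \ref{main} that stable maps are dense in $C^\infty(N,P)$ exactly in the range of Table \ref{range}.

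\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
depth & $n\le p$ & $n>p$\\
\hline
$r=1$ & $6n<5p+7$ & $p\le4$\\
$r=2,3$ & $4n<3p+6$ & $p\le2$\\
$r\ge4$ & $4n<3p+6$ and $3n<2p+8$ & $p=1$, or $p=2$ and $r<n$\\
\hline
\end{tabular}
\medskip
\caption{The nice dimensions for manifolds with corners.}\label{range}
\end{table}

This range is considerably smaller than Mather's. Stable maps $S^7\to\R^7$ and $S^6\to\R^5$ are dense, but stable maps of closed balls $D^7\to\R^7$ and $D^6\to\R^5$ are not. The cube $[0,1]^4$ has no stable map to the plane at all.

A second extension of Mather's problem concerns compositions $N\to P\to Q$, up to diffeomorphisms of the three manifolds (see \cite{FM} for stability of diagrams). Nakai proved that topologically stable compositions are dense (\cite{Nakai1}), and determined, for some diagrams, nice dimensions for the so-called $I_0$ equivalence (\cite{Nakai2}). We find the exact range of density of $C^\infty$ stable compositions when $\dim N\ge\dim P$, for every $\dim Q$ (Theorem \ref{composed}). The role of the boundary is played here by the discriminant of the first map. Functions on discriminants were studied by Bruce (\cite{Bruce}). Oset Sinha, Ruas and Wik Atique (\cite{ORW}) used the linear parts of liftable vector fields to decide which discriminants of stable monogerms have a hyperplane section of $\mathscr A_e$-codimension $1$. We use this technique and three of their computations in Section \ref{seccomp}, and the case $\dim Q=1$ is a short step from their results. We do not treat compositions with $\dim N<\dim P$.

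Section 2 fixes the notation. In Section 3 we define nice dimensions relative to a free divisor and reduce their computation to a problem about local algebras. In Section 4 we solve this problem for corners. Section 5 relates it to the density of stable maps, and Section 6 deals with composed maps.

\section{Notation}

Let $\K=\R$ or $\C$. We write $\OO_d$ for the ring of smooth or holomorphic germs on $(\K^d,0)$ and $\M$ for its maximal ideal. Given a source dimension $d$ and a target dimension $q$, we put $\ell=q-d$ and denote by $J$ the space of $k$-jets of germs $(\K^d,0)\to(\K^q,0)$, where $k$ is large. The contact group $\mathscr K$ is generated by the changes of coordinates in the source and by the group $\mathscr C$ of invertible $q\times q$ matrices over $\OO_d$.

The \emph{algebra} of $z\in J$ is $R=\OO_d/(\langle z\rangle+\M^{k+1})$, and $\n$ is its maximal ideal. It is \emph{curvilinear} if $\dim\n/\n^2\le1$. Two jets are $\mathscr K$-equivalent if and only if their algebras are isomorphic (\cite{MaIV}). We denote by $\kappa(R)$ the codimension of the corresponding orbit. For the singularities of finite type used below, $\kappa(R)$ is also the source dimension of the minimal stable germ with that algebra.

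Besides the simple hypersurface singularities $A_\mu,D_\mu,E_\mu$, we use the complete intersections $I_{a,b}=(u^a+v^b,uv)$ and the cone $P_{2,2}$ over four points in general position in the projective plane. The following values can be found in \cite{MaVI}.
\[
\begin{array}{c|c|c|c|c|c}
R&\K[t]/(t^{\mu+1})&\K[u,v]/(u,v)^2&I_{2,2}&I_{3,3}&A_\mu,\ D_\mu\\ \hline
\text{range}&\ell\ge0&\ell\ge1&\ell\ge0&\ell\ge0&\ell<0\\
\kappa(R)&\mu(\ell+1)&2\ell+4&3\ell+4&5\ell+6&\mu-\ell
\end{array}
\]
For $\ell\ge0$, every non-curvilinear algebra has $\kappa\ge2\ell+4$.

\begin{teo}[\cite{MaV}, \cite{MaVI}]\label{mather}
Stable maps from a closed $d$-manifold to a $q$-manifold are dense if and only if
\[
\begin{gathered}
d<6\ell+8\quad(\ell\ge4),\qquad d<6\ell+9\quad(0\le\ell\le3),\\
q\le7\quad(\ell=-1),\qquad q\le5\quad(\ell=-2),\qquad q\le6\quad(\ell\le-3).
\end{gathered}
\]
In these dimensions, outside an algebraic subset of codimension greater than $d$, the complex jet space $J$ is a finite union of $\mathscr K$-orbits.
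\end{teo}

A vector field $\xi$ is \emph{logarithmic} for a function $\Delta$ if $\xi(\Delta)\in\langle\Delta\rangle$. By a \emph{model} we mean a reduced real polynomial $\Delta(y_1,\dots,y_s)$ whose module of logarithmic fields at $0$ has a basis of analytic fields $\eta_1,\dots,\eta_s$, all vanishing at $0$. By Saito's criterion (\cite{Saito}), $\det(\eta_1,\dots,\eta_s)$ is a unit times $\Delta$. The \emph{corner model} is $\Delta_s=y_1\cdots y_s$, with $\eta_i=y_i\partial/\partial y_i$. We allow $s=0$.

We regard $\Delta$ as a function on $\K^d=\K^m\times\K^s$, with coordinates $(x,y)$, so that $m=d-s$. For $k'\gg k$, consider the algebraic group of $k'$-jets of diffeomorphisms which preserve the ideal $\langle\Delta\rangle+\M^{k'+1}$, and let $H$ be its image in the group of $k$-jets. The Lie algebra of $H$ consists of the $k$-jets of
\begin{equation}\label{lie}
\sum_i\M\frac{\partial}{\partial x_i}+\sum_j\OO_d\,\eta_j .
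\end{equation}
Indeed, let $I=\langle\Delta\rangle+\M\cdot\mathrm{Jac}(\Delta)$. The Artin--Rees lemma gives $I\cap\M^{k'+1}\subset\M^kI$. So a field vanishing at $0$ which is logarithmic modulo $\M^{k'+1}$ has the same $k$-jet as a logarithmic field.

Let $G$ be the group generated by $H$ and $\mathscr C$. Its orbits in $J$ are semialgebraic submanifolds. We write $T(z)$ for the tangent space to the orbit of $z$ and $\cod(z)$ for its codimension. The differential at $0$ of $z|_{y=0}$ is denoted by $d_xz$.

\section{Sections of a model by the fibres of a map}

\begin{definition}\label{nice}
The model $\Delta$ is \emph{nice in dimensions $(d,q)$} if, for all large $k$, the complex algebraic sets $Z_c=\{z\in J:\cod(z)\ge c\}$ satisfy $\codim Z_c\ge c$ for all $c\le m+1$.
\end{definition}

Equivalently, there are only finitely many $G$-orbits outside a constructible set of codimension greater than $m$. In fact, if $\Delta$ is nice and $c\le m$, then $Z_c\setminus Z_{c+1}$ has codimension at least $c$ and consists of orbits of codimension $c$, so they are finite in number. The same argument applies to its real points. Conversely, a dense part of a component of $Z_c$ of codimension less than $c$ cannot be covered by finitely many orbits.

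Let $z$ be a jet with algebra $R$. The images of $y_1,\dots,y_s$ in $R$ form an element $\gamma\in\n^{\oplus s}$, which records the position of the fibre of $z$ with respect to the divisor $\Delta=0$. For any $\gamma\in\n^{\oplus s}$ put
\begin{equation}\label{eR}
e_R(\gamma)=\dim\frac{\n^{\oplus s}}{\sum_jR\,\eta_j(\gamma)+\Der(R)\gamma},
\end{equation}
where $\Der(R)$ is the Lie algebra of $\Aut(R)$. This function is upper semicontinuous.

\begin{lem}\label{formula}
Let $W\subset J$ be the $\mathscr K$-orbit with algebra $R$.
\begin{enumerate}
\item[i)] For $z\in W$ we have $\cod(z)=\kappa(R)+e_R(\gamma)$.
\item[ii)] If $\Gamma\subset\n^{\oplus s}$ is constructible, $\Aut(R)$-invariant and of codimension $c$, then the jets with $\gamma\in\Gamma$ have codimension at least $c$ in $W$.
\item[iii)] Over $\C$, jets with isomorphic pairs $(R,\gamma)$ lie in the same $G$-orbit.
\end{enumerate}
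\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of surjective homomorphisms $\pi:\OO_d/\M^{k+1}\to R$. The map $\pi\mapsto(\pi(x),\pi(y))$ identifies it with a Zariski open subset of $\n^{\oplus m}\oplus\n^{\oplus s}$. The quotient $\mathcal I=\mathcal S/\Aut(R)$ is the manifold of ideals with quotient isomorphic to $R$. The map $W\to\mathcal I$, $z\mapsto\langle z\rangle$, is a fibration. Its fibres are the $\mathscr C$-orbits, because two $q$-tuples which generate the same ideal of a local ring differ by an invertible matrix.

Hence the $G$-orbits in $W$ correspond to the orbits of $H\times\Aut(R)$ in $\mathcal S$, and the codimensions agree. By \eqref{lie}, the tangent space to the $H$-orbit of $\pi$ is $\n^{\oplus m}\oplus\sum_jR\,\eta_j(\gamma)$. This proves i). The projection $\mathcal S\to\n^{\oplus s}$ is a submersion, which proves ii). The changes of coordinates which fix $y$ act on each fibre of this projection with open orbits. Over $\C$ the fibres are connected, and iii) follows.
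\end{proof}

\begin{prop}\label{criterion}
Let $(d,q)$ be in Mather's nice dimensions. Suppose that for every complex algebra $R$ with $\kappa(R)\le m$ we have
\begin{equation}\label{star}
\codim\{\gamma:e_R(\gamma)\ge c\}\ge c\qquad\text{for }1\le c\le m-\kappa(R)+1 .
\end{equation}
Then $\Delta$ is nice in dimensions $(d,q)$.
\end{prop}

\begin{proof}
By Theorem \ref{mather} it is enough to bound the codimension of $Z_c\cap W$ for each of finitely many $\mathscr K$-orbits $W$ with $\kappa(R)\le m$. By Lemma \ref{formula}, this set is defined by $e_R\ge c-\kappa(R)$ and has codimension at least $c$ in $J$.
\end{proof}

Only two kinds of failure of niceness will be needed.

\begin{definition}
The model $\Delta$ is \emph{obstructed in dimensions $(d,q)$} if one of the following holds.
\begin{enumerate}
\item[(O1)] There is a minimal stable germ $g_0:(\R^\kappa,0)\to(\R^{\kappa+\ell},0)$, with $0<\kappa\le m$, whose algebra $R$ satisfies $e_R(\gamma)>0$ for all $\gamma$.
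\item[(O2)] We have $m=0$ or $q=1$, and $\cod(z)>m$ for every jet with $d_xz=0$.
\end{enumerate}
\end{definition}

An obstructed model is not nice. In the first case $Z_{\kappa+1}$ contains a $\mathscr K$-orbit of codimension $\kappa$, and in the second $Z_{m+1}$ contains a linear subspace of codimension $m$. By semicontinuity, both inequalities need only be checked at a general point. In particular, $e_R>0$ everywhere as soon as some non-constant rational function of $\gamma$ is annihilated by the denominator of \eqref{eR}.

\section{The boundary of the nice dimensions for corners}\label{seccorners}

In this section $(d,q)=(n,p)$, so $\ell=p-n$. For $1\le r\le n$, we call $(n,p)$ \emph{$r$-nice} if $\Delta_s$ is nice in dimensions $(n,p)$ for all $0\le s\le r$. For $\Delta_s$, the denominator of \eqref{eR} is the tangent space to the orbit of $\gamma$ under automorphisms of $R$ and multiplication of each $\gamma_i$ by a unit. Thus \eqref{star} holds whenever there are finitely many $s$-tuples of principal ideals of $R$ up to automorphism.

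\begin{prop}\label{obstructions}
The model $\Delta_s$, $s\le n$, is obstructed in the following cases:
\begin{enumerate}
\item[a)] $\ell\ge0$, $s=1$ and $n\ge5\ell+7$;
\item[b)] $\ell\ge0$, $s=2$ and $n\ge3\ell+6$;
\item[c)] $\ell\ge1$, $s=4$ and $n\ge2\ell+8$;
\item[d)] $\ell<0$, $s=1$ and $p\ge5$;
\item[e)] $\ell<0$, $s=2$ and $p\ge3$;
\item[f)] $p=2$ and $s=n\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
In cases a) to e) we verify (O1) with $R$ of type $I_{3,3}$, $I_{2,2}$, $\R[u,v]/(u,v)^2$, $D_4$ and $A_1$ respectively. In each case the stated inequality is $\kappa(R)+s\le n$. We give a non-constant invariant of the lines spanned by the classes $\bar\gamma_i\in\n/\n^2$.

a) An automorphism preserves $uv$ up to a scalar, and $u^3+v^3$ up to a scalar modulo $uv$. So $\Aut(R)$ acts on the projective line $\mathbb P(\n/\n^2)$ through a finite group, and the slope of $\bar\gamma_1$ is invariant under its identity component.

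b) Two complex lines in $\n/\n^2$ consist of elements of square zero. Take their cross-ratio with $\bar\gamma_1$ and $\bar\gamma_2$.

c) Take the cross-ratio of $\bar\gamma_1,\dots,\bar\gamma_4$.

d) The kernel of the Hessian is a plane in $(\n/\n^2)^*$, on which the cubic term of the equation vanishes along three distinct complex lines. Take their cross-ratio with the line $\bar\gamma_1=0$.

e) The dual of the Hessian is a non-degenerate symmetric form $B$ on $\n/\n^2$, well defined up to a scalar, and $\dim\n/\n^2=1-\ell\ge2$. Take the quotient of $B(\bar\gamma_1,\bar\gamma_2)^2$ by $B(\bar\gamma_1,\bar\gamma_1)B(\bar\gamma_2,\bar\gamma_2)$.

In case f) we have $m=0$. The cross-ratio of the four vectors $\partial z/\partial y_i(0)\in\K^2$, $1\le i\le4$, is invariant under the identity component of $G$. So no orbit is open and (O2) holds.
\end{proof}

\subsection{The case $n\le p$}

\begin{lem}\label{length}
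Let $\delta=3$ or $5$. The complex jets whose algebra is not curvilinear and has dimension greater than $\delta$ have codimension at least $\delta\ell+\delta+1$.
\end{lem}

\begin{proof}
Such an algebra has a non-curvilinear quotient of dimension $\delta+1$. So the $p$ components of the jet lie in an ideal $I\subset\OO_n$ of colength $\delta+1$ and embedding dimension $e\ge2$. For fixed $I$ this imposes $\delta p$ conditions. It is therefore enough to show that these ideals depend on at most $\delta n-\delta-1$ parameters.

Some $e$ of the coordinates generate $\OO_n/I$. Then $I$ is determined by $I\cap\OO_e$ and by the classes of the other coordinates, which give $\delta(n-e)$ parameters. We must show that $I\cap\OO_e$ depends on $D\le\delta(e-1)-1$ parameters.

For $e=2$, Brian\c con's theorem (\cite{Briancon}) says that the ideals of colength $\delta+1$ in $\OO_2$ form an irreducible variety of dimension $\delta$. The curvilinear ones form a nonempty open subset, so $D\le\delta-1$. For $e=\delta$ we have $D=0$. There remain, for $\delta=5$, the Hilbert functions $(1,4,1)$, $(1,3,2)$ and $(1,3,1,1)$. The first two give Grassmannians of spaces of quadrics, with $D=9\le14$ and $D=8\le9$. In the third, the Macaulay inverse system is spanned by the polynomials of degree at most $1$, by $L^2$ and by $L^3+B$, where $L$ is a linear form and $B$ is a quadratic form modulo $L^2$. Hence $D\le2+5\le9$.
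\end{proof}

\begin{lem}\label{principal}
A complex local algebra of dimension at most $5$ has finitely many principal ideals up to automorphism.
\end{lem}

\begin{proof}
A curvilinear algebra has finitely many ideals, so assume that $R$ is not curvilinear.

Suppose first that $\n^3=0$, and write $\n=V\oplus\n^2$. The automorphisms $v\mapsto v+\phi(v)$, with $\phi:V\to\n^2$ linear, move every element outside $\n^2$ into $V$. So it suffices to find finitely many orbits of lines in $V$ and in $\n^2$. If $\dim\n^2\le1$, the multiplication is a possibly degenerate quadratic form on $V$. Its orthogonal group has at most three orbits of lines: radical, isotropic but not radical, and non-isotropic. If $\dim\n^2=2$, then $R=\C[u,v]/(\langle B\rangle+(u,v)^3)$ with $B=uv$ or $u^2$. The diagonal torus acts on each of $V$ and $\n^2$ with two distinct characters, and so has three orbits of lines in each.

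If $\n^3\ne0$, then $R=\C[u,v]/(uv,v^2-\epsilon u^3,u^4)$ with $\epsilon=0$ or $1$ (see \cite{Poonen}). After multiplication by a unit in $\C[[u]]$, any element of $\n$ becomes $\alpha u^j+\beta v$ with $1\le j\le3$. The algebra is graded with $u,v$ of weights $2,3$. As $2j\ne3$, the corresponding action of $\C^*$ normalizes the ratio $\alpha:\beta$.
\end{proof}

\begin{prop}\label{nlep}
Let $n\le p$. If $(n,p,r)$ is in the range of Table \ref{range}, then $(n,p)$ is $r$-nice. Otherwise $\Delta_s$ is obstructed for some $s\le r$.
\end{prop}

\begin{proof}
The three inequalities of the table read $n<5\ell+7$, $n<3\ell+6$ and $n<2\ell+8$. If one of the required ones fails, we apply Proposition \ref{obstructions} a), b) or c). Note that for $\ell=0$ the failure of the third implies that of the second.

Now suppose that they hold. In every row $n<5\ell+7$, so $(n,p)$ is in Mather's nice dimensions and $\Delta_0$ is nice. Let $1\le s\le r$ and $\kappa(R)\le n-s$. If $R$ is curvilinear it has finitely many ideals, and \eqref{star} holds. Assume that it is not.

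If $s=1$, then $\kappa(R)\le5\ell+5$. So $\dim R\le5$ by Lemma \ref{length}, and Lemma \ref{principal} gives \eqref{star}. If $s\ge2$, then $\kappa(R)\le3\ell+3$, so $R=\C[u,v]/(u,v)^2$ by Lemma \ref{length}. In this case $2\ell+4+s\le n$, and the hypothesis forces $s\le3$. The group $GL_2(\C)$ has finitely many orbits on triples of subspaces of $\C^2$, so \eqref{star} holds again. We conclude by Proposition \ref{criterion}.
\end{proof}

\subsection{The case $n>p$}

\begin{prop}\label{ngp}
Let $n>p$. If $(n,p,r)$ is in the range of Table \ref{range}, then $(n,p)$ is $r$-nice. Otherwise $\Delta_s$ is obstructed for some $s\le r$.
\end{prop}

\begin{proof}
The second assertion is Proposition \ref{obstructions} d), e), f). For the first, $\Delta_0$ is nice by Theorem \ref{mather}. Let $s\ge1$, so that either $s=1$ and $p\le4$, or $p\le2$. We show that there are finitely many complex orbits outside a set of codimension greater than $m$. The jets for which $d_xz$ has rank $p$ form at most one orbit.

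1) Suppose that $d_xz$ has rank $p-1$. Solve $p-1$ of the equations $z=0$ for $p-1$ of the variables $x_i$ and substitute in the remaining equation. This gives the jet of a function $h(x',y)$, where $x'$ has $m-p+1$ components, with the same pair $(R,\gamma)$ as $z$. By Lemma \ref{formula} iii) it suffices to classify $h$. The map $z\mapsto h$ is a submersion, as one sees by varying the remaining equation, so we may count codimensions on $h$. The condition $d_{x'}h=0$ has codimension $m-p+1$. We may therefore discard any set defined by $p$ further conditions.

Let $E$ be the set of indices $i$ with $\partial h/\partial y_i(0)\ne0$. We can write $h=h_0+\sum_{i\in E}u_iy_i$, where the $u_i$ are units and $h_0$ does not involve the $y_i$ with $i\in E$. Taking $u_iy_i$ as new coordinates, we get $u_i=1$. Each index outside $E$ costs one condition. Since $s=1$ or $p\le2$, there is at most one such index.

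If there is none, $h_0(x')$ is subject to at most three conditions, so it is of type $A_1,\dots,A_4$ or $D_4$. If there is one, $h_0$ is a function with a critical point on a boundary, subject to at most two more conditions. By Arnold's classification (\cite{Arnold}) it is of type $B_2,B_3,B_4,C_3,C_4$ or $F_4$. Each of these types is a single orbit.

2) The jets for which $d_xz$ has rank at most $p-2$ form an irreducible set of codimension $2(m-p+2)$. This exceeds $m$ unless $m\le2p-4$. In our range this leaves only $(n,p,s)=(3,2,3)$ and $(5,4,1)$. In both cases the codimension equals $m$, so it suffices to show that the general jets in the set form one orbit.

In the first case the general fibre is a smooth curve on which each $y_i$ has order $1$. After multiplication by units, $\gamma=(t,t,t)$. In the second case the equations reduce to $y=B_1(u,v)+\cdots$ and $B_2(u,v)+\cdots=0$, with $B_1,B_2$ general quadratic forms. The fibre is a node, and $y$ has order $2$ on both branches. Reparametrizing the branches, we obtain the node $uv=0$ with $\gamma=u^2+v^2$. In both cases Lemma \ref{formula} iii) applies.
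\end{proof}

\section{Stable maps are dense in the nice dimensions}

We treat two situations together. In each, $M$ is a compact $d$-manifold with a partition into finitely many strata, a sheaf $\LL$ of vector fields and a group of \emph{admissible} diffeomorphisms.

\begin{enumerate}
\item[(C)] $M$ is a manifold with corners, stratified by depth. The sheaf $\LL$ consists of the fields tangent to the strata, and all diffeomorphisms are admissible. The stratum of depth $s$ has model $\Delta_s$.
\item[(D)] $M=P$ is the target of a stable map $f:N^n\to P^p$ of closed manifolds, with $n\ge p$ and $(n,p)$ in Mather's nice dimensions. It is stratified by the type of the multigerm of $f$ at the critical points of the fibre. The sheaf $\LL$ consists of the \emph{liftable} fields, those $\eta$ for which $df\circ\xi=\eta\circ f$ has a solution $\xi$. A diffeomorphism $\psi$ is admissible if $\psi\circ f=f\circ\phi$ for a diffeomorphism $\phi$ of $N$.
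\end{enumerate}

In case (D), Mather's normal forms (\cite{MaIV}) give coordinates $(x,y^1,\dots,y^j)$ on $P$ in which the $i$-th branch of the multigerm is a trivial unfolding of a minimal stable germ with target coordinates $y^i$. The complex discriminant of a minimal stable germ is a model, and its logarithmic fields are exactly the analytic liftable fields (\cite[Chapter 6]{Looijenga}). The model of the stratum is the product of these discriminants, and $\eta_1,\dots,\eta_s$ is the union of their bases. If all the branches are folds, it is $\Delta_s$.

In both cases we thus have \emph{adapted charts} $(x,y)$, in which the stratum is $y=0$, with the following properties. The sheaf $\LL$ contains the $\partial/\partial x_i$ and the $\eta_j$, and the Taylor series of its sections are logarithmic. Admissible diffeomorphisms preserve the strata, and their Taylor series preserve $\langle\Delta\rangle$. A time-dependent field which is locally a combination of sections of $\LL$, with smooth coefficients, integrates to an admissible isotopy. In case (D) the last property follows by gluing local lifts with a partition of unity on $N$.

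Let $Q$ be a $q$-manifold without boundary. A map $g:M\to Q$ is \emph{$\LL$-stable} if every nearby map is $\chi\circ g\circ\psi^{-1}$, with $\psi$ admissible and $\chi$ a diffeomorphism of $Q$. In case (C) this is ordinary stability. Each $G$-orbit in $J$ defines a subbundle of $J^k(M,Q)$ over the stratum, invariant under these equivalences, which we also call an orbit. Transversality will always refer to the restriction of $j^kg$ to the strata. The usual proof of the multijet transversality theorem, by adding polynomials near the given points, applies to these restrictions.

The next two lemmas follow Mather's arguments in \cite{MaII} and \cite{MaV}. For $a\in M$ and $w=g(a)$, let $\theta(g)_a$ be the module of germs of vector fields along $g$, and put
\[
\mathcal N_a=\theta(g)_a\big/\big(dg(\LL_a)+g^*\M_w\,\theta(g)_a\big).
\]
Consider the condition
\begin{equation}\tag{S}
T_wQ\to\bigoplus_{a\in S}\mathcal N_a\ \text{ is onto for all $w\in Q$ and all finite $S\subset g^{-1}(w)$.}
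\end{equation}

\begin{lem}\label{generic}
If the models of all the strata are nice in dimensions $(d,q)$, then the maps which satisfy {\rm(S)} are dense.
\end{lem}

\begin{proof}
Fix a large $k\ge q$. Over a stratum of dimension $m$, the set $Z_{m+1}$ has codimension greater than $m$ and its complement is a finite union of real orbits. For a residual set of maps, $j^kg$ therefore avoids $Z_{m+1}$, and the multijets of $g$ are transverse to the sets of tuples of jets which lie in prescribed orbits and have a common target.

In an adapted chart, the derivative of $j^kg$ with respect to $x_i$ is the $k$-jet of $\partial g/\partial x_i$. By \eqref{lie}, this transversality at the points of $S$ says that $T_wQ$ maps onto $\bigoplus_{a\in S}\mathcal N_a/\M^{k+1}\mathcal N_a$. In particular each summand has dimension at most $q\le k$. So $\M^j\mathcal N_a=\M^{j+1}\mathcal N_a$ for some $j\le k$, and $\M^k\mathcal N_a=0$ by Nakayama's lemma. This gives (S).
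\end{proof}

\begin{lem}\label{stable}
A map which satisfies {\rm(S)} is $\LL$-stable.
\end{lem}

\begin{proof}
We first show that any smooth deformation $g_t$ of $g$ is trivial for small $t$. Let $w\in g(M)$ and let $S$ be the set of $a\in g^{-1}(w)$ with $\mathcal N_a\ne0$. By (S) it has at most $q$ points. Consider the module of germs at $S\times\{0\}$ of time-dependent fields along $g_t$, modulo those of the form $dg_t(\xi_t)$ with $\xi_t$ a combination of sections of $\LL$. It is finitely generated over the ring of smooth germs on $M\times\R$, which at a corner is a quotient of the ring of germs on $\R^{d+1}$. Its quotient by the maximal ideal of $(w,0)\in Q\times\R$ is $\bigoplus_{a\in S}\mathcal N_a$. By (S) and the Malgrange preparation theorem, it is generated by $T_wQ$ over the ring of germs on $Q\times\R$. So we can solve
\begin{equation}\label{homological}
\frac{\partial g_t}{\partial t}=dg_t(\xi_t)+\nu_t\circ g_t
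\end{equation}
near $S\times\{0\}$, with $\nu_t$ a field on a neighbourhood of $w$.

At the other points of $g^{-1}(w)$, the images of the sections of $\LL$ span $T_wQ$, so \eqref{homological} can be solved for $\xi_t$ with the same $\nu_t$. A partition of unity on $M$ gives a solution near $g^{-1}(w)\times\{0\}$. By compactness it is defined on $g_t^{-1}(U_w)$ for small $t$, where $U_w$ is a neighbourhood of $w$. Take finitely many compactly supported functions $\rho_w$ on the sets $U_w$ with sum $1$ near $g(M)$. Glue the fields $\nu_t$ with the $\rho_w$ and the fields $\xi_t$ with the $\rho_w\circ g_t$. This solves \eqref{homological} on all of $M$. The flows $\psi_t$ of $-\xi_t$ and $\chi_t$ of $\nu_t$ then satisfy $g_t\circ\psi_t=\chi_t\circ g$.

If $g$ were not $\LL$-stable, there would be a sequence $g^{(j)}\to g$ of maps not equivalent to $g$. Embed $Q$ in a Euclidean space and choose bump functions $\beta_j$ with disjoint supports and $\beta_j(1/j)=1$. After passing to a subsequence which converges fast enough, $g+\sum_j\beta_j(t)(g^{(j)}-g)$ is smooth in $(a,t)$. Composing with a tubular retraction onto $Q$, we obtain a deformation with $g_{1/j}=g^{(j)}$ for large $j$. This contradicts the first part.
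\end{proof}

\begin{lem}\label{notdense}
If the model of a nonempty stratum is obstructed in dimensions $(d,q)$, then $\LL$-stable maps are not dense.
\end{lem}

\begin{proof}
An $\LL$-stable map is transverse to any given orbit, since it is equivalent to the nearby maps which are. We construct an open set of maps which fail this test. Any germ extends to a map $M\to Q$, so we can work in an adapted chart.

Assume (O2). If $m=0$, no map is transverse to the orbit of its jet at a point of the stratum. If $m>0$ and $q=1$, take a function whose restriction to the stratum has a non-degenerate critical point. Every nearby function has a critical point on the stratum, where its jet lies in an orbit of codimension greater than $m$.

Assume (O1). Write $x=(\zeta,v)\in\R^\kappa\times\R^{m-\kappa}$ and let $W$, $\mathcal I$ be as in Lemma \ref{formula}. Choose $\gamma^0$ where $e_R$ is minimal, and choose $\gamma'$ outside the denominator of \eqref{eR} at $\gamma^0$. Represent $\gamma^0+t\gamma'$ by an $s$-tuple $\gamma^t(\zeta)$ of polynomials vanishing at $0$ and affine in $t$, and put
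\[
I^t=\langle g_0(\zeta),\,v,\,y-\gamma^t(\zeta)\rangle\in\mathcal I .
\]
Near $I^0$ the $H$-orbits have constant dimension, so they form a foliation, and the curve $I^t$ is not tangent to it at $t=0$. Hence there is a local first integral $\lambda$ such that $\lambda(I^t)$ has positive derivative at $0$. Pull $\lambda$ back to an open subset of $W$. It is a submersion with $T(z)\subset\ker d_z\lambda$. Now let
\[
g(\zeta,v,y)=\big(g_0(\zeta),\ v,\ y-\gamma^{|v|^2}(\zeta)\big).
\]
In the coordinates $\zeta$, $v$, $y-\gamma^{|v|^2}(\zeta)$ this is $g_0\times\mathrm{id}$. So its full jet extension is transverse to $W$, with preimage $\zeta=0$. This preimage is transverse to the stratum $y=0$. Therefore $j^kg$, restricted to the stratum, is transverse to $W$ and meets it along the $v$-space. At $(0,v,0)$ the ideal of $g$ is a translate of $I^{|v|^2}$, so $\lambda\circ j^kg$ has a strict local minimum on the $v$-space at $v=0$.

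For $g'$ close to $g$, the preimage $\Sigma'$ of $W$ in the stratum is locally a graph over a small ball in the $v$-space. The function $\lambda\circ j^kg'$ on $\Sigma'$ has an interior minimum at some point $a$. Put $z=j^kg'(a)$. If $j^kg'$ were transverse to the orbit of $z$ at $a$, then $T_zW$ would be the sum of $T(z)$ and the image of $T_a\Sigma'$. Both lie in $\ker d_z\lambda$, which is a contradiction. The argument includes the case in which $\Sigma'$ is a point.
\end{proof}

\begin{teo}\label{main}
Let $N$ be a compact $n$-manifold with corners of depth $r\ge1$, and let $P$ be a $p$-manifold without boundary, $p\ge1$. The following are equivalent:
\begin{enumerate}
\item[i)] stable maps are dense in $C^\infty(N,P)$;
\item[ii)] the pair $(n,p)$ is $r$-nice;
\item[iii)] the triple $(n,p,r)$ is in the range of Table \ref{range}.
\end{enumerate}
\end{teo}

\begin{proof}
The models which occur on $N$ are $\Delta_0,\dots,\Delta_r$. Propositions \ref{nlep} and \ref{ngp} show that iii) implies ii), and Lemmas \ref{generic} and \ref{stable} show that ii) implies i). If iii) fails, the same propositions give an obstructed model, and i) fails by Lemma \ref{notdense}.
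\end{proof}

\section{Composed maps}\label{seccomp}

A pair of maps $f:N\to P$, $g:P\to Q$ is \emph{stable} if every nearby pair has the form $(\psi f\phi^{-1},\chi g\psi^{-1})$, for diffeomorphisms $\phi,\psi,\chi$ of $N,P,Q$. In this section $n\ge p$ and $(d,q)=(p,q)$, so $\ell=q-p$.

\subsection{Linear parts of liftable vector fields}

We work over $\C$. A minimal stable germ is the projection to $\C^s$ of the set $\mathcal F=0$, where $\mathcal F=h(\zeta)+\sum y_i\varphi_i(\zeta)$, the germ $h$ defines an isolated complete intersection singularity, and $\varphi_1,\dots,\varphi_s$ is a basis of $T^1=\theta(h)/T\mathscr K_eh$. We identify $\C^s$ with $T^1$, and let $\mathfrak l\subset\mathrm{End}(T^1)$ be the Lie algebra of linear parts of liftable fields.

By \cite{MaVI}, when $n=p$ the types with $s\le6$ are $A_s$ and $I_{a,b}$ with $a+b=s$. When $n>p$, the types with $s\le6$ and $s<n-p+4$ are the simple hypersurface singularities. For $n=p+1$ the type $P_{2,2}$ has $s=5$.

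We use the following standard construction. If $\xi(h)=Bh$ for a vector field $\xi$ and a matrix $B$, then
\begin{equation}\label{linear}
\big(\varphi\mapsto\xi(\varphi)-B\varphi\big)\in\mathfrak l .
\end{equation}
Indeed, the preparation theorem gives $\xi(\varphi_i)-B\varphi_i=\sum_ja_{ij}(y)\varphi_j+\xi_i(\mathcal F)+B_i\mathcal F$, with $\xi_i$ fields in the direction of $\zeta$. The field $\xi-\sum_iy_i\xi_i-\sum_{i,j}y_ia_{ij}\,\partial/\partial y_j$ is then tangent to $\mathcal F=0$. For the types just listed $h$ is weighted homogeneous. Taking multiples of its Euler field in \eqref{linear}, we see that $\mathfrak l$ contains the maps $\varphi\mapsto\sigma\cdot w(\varphi)$ for all functions $\sigma(\zeta)$. Here $w$ is the grading operator of $T^1$, which is invertible since all the weights of $T^1$ are negative.

From the generators computed in \cite[\S3.1, \S5.1, \S5.5]{ORW} we take two facts.

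\begin{enumerate}
\item[(L1)] For $I_{2,3}$, in suitable coordinates $(X,Y,U_1,U_2,U_3)$, the linear parts of a basis of liftable fields are the rows of
\[
\begin{pmatrix}
6X&5Y&4U_1&3U_2&2U_3\\
0&X&-5Y&-3U_1&-4U_2\\
0&0&X&-\frac53Y&-\frac23U_1\\
0&0&0&X&-\frac52Y\\
0&0&0&0&X
\end{pmatrix}.
\]
\item[(L2)] For $I_{3,3}$ and $P_{2,2}$ the target coordinates have weights $(3,2,2,2,1,1)$ and $(2,2,1,1,1)$ respectively, and $\mathfrak l$ is spanned by the Euler field and by linear fields of positive weight.
\end{enumerate}

\begin{lem}\label{vectors}
\begin{enumerate}
\item[i)] For the simple hypersurface singularities, $I_{2,2}$ and $I_{2,3}$, a general linear form $L$ on $T^1$ satisfies $\mathfrak lL=(T^1)^*$.
\item[ii)] For the simple hypersurface singularities and all $I_{a,b}$, a general $\varphi\in T^1$ satisfies $\mathfrak l\varphi=T^1$.
\item[iii)] The set of $\varphi$ with $\codim\mathfrak l\varphi\ge c$ has codimension at least $c$ for all $c$ in the cases $A_\mu$ and $I_{2,2}$, and for $c\le2$ in the case $I_{2,3}$.
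\end{enumerate}
\end{lem}

\begin{proof}
The conditions in i) and ii) are Zariski open, so one example suffices for each.

For a simple hypersurface singularity, $T^1$ is a Gorenstein algebra. If $L$ is nonzero on the socle, the forms $\varphi\mapsto L(\sigma w(\varphi))$ exhaust $(T^1)^*$, which gives i). The space $\mathfrak l\varphi$ contains the ideal generated by $w(\varphi)$, so $\varphi=1$ gives ii). For $A_\mu$ we have $T^1=\C[\zeta]/(\zeta^\mu)$, and a nonzero $\varphi$ gives an ideal of codimension $\ord\varphi$. This proves iii).

For $I_{a,b}$, take $h=(u^a+v^b,uv)$ and let $e_1,e_2$ be the constant vectors. Then $T^1=\OO_2e_1+\C e_2$, and $\mathfrak le_1\supset\OO_2e_1$. The field $\xi=v^{b-1}\partial_u+u^{a-1}\partial_v$ satisfies $\xi(h_1)=(a+b)u^{a-2}v^{b-2}h_2$ and $\xi(h_2)=h_1$. The corresponding map \eqref{linear} sends $e_1$ to $-e_2$, and ii) follows.

For $I_{2,2}$ we may instead take $h=(u^2,v^2)$. Let $\alpha,\beta,\alpha',\beta'$ be the coordinates on $T^1$ in the basis $e_1,e_2,ve_1,ue_2$. The fields $uv\partial_u$, $uv\partial_v$, $u\partial_u$, $v\partial_v$ give, up to scalars,
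\[
\alpha\partial_{\alpha'},\quad\beta\partial_{\beta'},\quad-2\alpha\partial_\alpha-2\alpha'\partial_{\alpha'}+\beta'\partial_{\beta'},\quad-2\beta\partial_\beta+\alpha'\partial_{\alpha'}-2\beta'\partial_{\beta'} .
\]
The form $L=\alpha'+\beta'$ satisfies i). The flows of the first two fields bring any vector to one with $\alpha\alpha'=\beta\beta'=0$. The weights of its nonzero coordinates under the last two fields are linearly independent. So there are finitely many orbits, which proves iii).

For $I_{2,3}$, the last column in (L1) shows that $L=U_3$ satisfies i). The matrix has rank $5$ if $X\ne0$ and rank $4$ if $X=0\ne Y$, which proves iii).
\end{proof}

\begin{lem}\label{curves}
Let $\Delta$ be a model in case {\rm(D)} and $R=\C[t]/(t^{\mu+1})$. Then $\codim\{e_R\ge c\}\ge c$ whenever $s+c\le5$. If $\mu=1$ and $n=p$, the same holds whenever $s+c\le7$.
\end{lem}

\begin{proof}
We prove this for the function $e'(\gamma)=\dim\big(\n^{\oplus s}/\sum_jR\,\eta_j(\gamma)\big)$, which is at least $e_R(\gamma)$. It is additive over the branches, so $\{e'\ge c\}$ is the union of the products $\prod_i\{e'_i\ge c_i\}$ with $\sum c_i=c$. Since $s_i+c_i\le s+c$, we may assume that there is one branch, and that $c\ge1$.

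If $\mu=1$, then $e'(\gamma)=\codim\mathfrak l\gamma$, and Lemma \ref{vectors} ii), iii) gives the second assertion.

For the first assertion, $s\le4$. If the linear term $\varphi$ of $\gamma$ satisfies $\mathfrak l\varphi=T^1$, then $e'(\gamma)=0$ by Nakayama's lemma. So Lemma \ref{vectors} ii) settles $c=1$. There remain $A_1$, $A_2$ and $A_3$. For any formal arc $\tilde\gamma$ extending $\gamma$, the module defining $e'$ is a quotient of $(t\C[[t]])^{\oplus s}/\langle\eta_j(\tilde\gamma)\rangle$. By Saito's criterion,
\[
e'(\gamma)\le\ord\Delta(\tilde\gamma)-s .
\]
It is therefore enough to see that $\ord\Delta(\tilde\gamma)\ge s+c$ forces $c$ Taylor coefficients of $\tilde\gamma$ to vanish. This is clear for $A_1$. For $A_2$ we have $\Delta=4y_1^3+27y_2^2$. The inequalities $\ord\Delta\ge3,4,5$ force successively the vanishing of $y_2'(0)$, $y_1'(0)$ and $y_2''(0)$. For $A_3$, the discriminant of $\zeta^4+y_1\zeta^2+y_2\zeta+y_3$ is
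\[
256y_3^3-27y_2^4+144y_1y_2^2y_3-128y_1^2y_3^2+16y_1^4y_3-4y_1^3y_2^2 .
\]
The inequalities $\ord\Delta\ge4,5$ force successively the vanishing of $y_3'(0)$ and $y_2'(0)$.
\end{proof}

\subsection{The nice triples}

\begin{teo}\label{composed}
Let $N,P,Q$ be manifolds without boundary of positive dimensions $n,p,q$, with $N$ and $P$ compact and $n\ge p$. Stable pairs are dense in $C^\infty(N,P)\times C^\infty(P,Q)$ if and only if $(n,p)$ is in Mather's nice dimensions and one of the following holds:
\begin{enumerate}
\item[i)] $q=1$, with $p\le5$ if $n=p$, and $p\le4$ if $n=p+1$;
\item[ii)] $(p,q)=(3,2)$;
\item[iii)] $q=p\le5$;
\item[iv)] $q>p$ and $(n,p,q)\ne(8,7,8)$.
\end{enumerate}
\end{teo}

\begin{proof}
The first map of a stable pair is stable, so $(n,p)$ must be in Mather's nice dimensions. Assume this. Then $p\le8$, and $p\le6$ unless $n=p$ or $(n,p)=(8,7)$.

If $f$ is stable, every $f'$ close to $f$ is $\psi f\phi^{-1}$ with $\phi$ and $\psi$ close to the identity (\cite{MaII}, \cite{MaV}). The pair $(f',g')$ is then equivalent to $(f,g'\psi)$. It follows that $(f,g)$ is stable if and only if $g$ is $\LL$-stable in the situation (D) defined by $f$. It also follows that stable pairs are dense if and only if $\LL$-stable maps are dense for every stable $f$.

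Moreover, every stable multigerm gives the model of a nonempty stratum for some $f$. To see this, extend the multigerm to a map $N\to P$ and approximate by a stable map. The multigerm persists along a submanifold of $P$, and by stability no further branch passes through a general point of that submanifold. By Lemmas \ref{generic}, \ref{stable} and \ref{notdense}, it remains to show that all the models are nice in cases i) to iv), and that some model is obstructed in every other case.

1) \emph{Case $q=1$.} Suppose that i) holds. Every branch is then of one of the types in Lemma \ref{vectors} i). Adding the linear forms of the branches, we see that for a general linear form $L(y)$ the linear parts of the $\eta_j(L)$ span all the linear forms in $y$. The jets with $d_xz\ne0$ have $\cod(z)=0$. Those with $d_xz=0$ form a subspace of codimension $m$. A general jet in this subspace has such an $L$ as its linear part and has non-degenerate Hessian in $x$. The $\partial z/\partial x_i$ and the $\eta_j(z)$ then generate $\M$. So $T(z)$ contains $\M^2$ and the linear forms in $y$, and $\cod(z)\le m$. Thus the model is nice.

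If i) fails, take the model $I_{3,3}$ when $n=p\ge6$, and $P_{2,2}$ when $n=p+1\ge6$. On the subspace $d_xz=0$, consider the ratio of the coefficients in $z$ of two coordinates of weight $1$. By (L2) this non-constant function is annihilated by $T(z)$. Hence (O2) holds.

2) \emph{Obstructions for $q\ge2$.} Multigerms of folds give the models $\Delta_s$ for all $s\le p$. We apply Proposition \ref{obstructions} to the pair $(p,q)$. If $q=2$ and $p\ge4$, then $\Delta_p$ is obstructed by f). If $3\le q<p$, then $\Delta_2$ is obstructed by e). If $q=p\ge6$, then $\Delta_2$ is obstructed by b).

The only other triple to be excluded is $(8,7,8)$. Take the model $P_{2,2}$, so that $m=2$, and $R=\R[t]/(t^2)$, for which $\kappa(R)=2$. By (L2), the ratio of the two components of $\gamma$ of weight $2$ is annihilated by the denominator of \eqref{eR}. Hence (O1) holds.

3) \emph{Cases {\rm ii)}, {\rm iii)} and {\rm iv)}.} The pair $(p,q)$ is in Mather's nice dimensions. It is also in the range of Table \ref{range} for depth $p$, so the models $\Delta_s$ are nice by Section \ref{seccorners}. Any other model has $s\ge2$. By Proposition \ref{criterion}, we must show that $\codim\{e_R\ge c\}\ge c$ whenever $c\ge1$ and
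\begin{equation}\label{budget}
s+c\le p-\kappa(R)+1 .
\end{equation}
In particular $\kappa(R)\le p-2$.

In case ii), singular jets have codimension $2$. So $R=\C[t]/(t^{k+1})$ and $s+c\le4$, and Lemma \ref{curves} applies.

Now let $q\ge p$. If $R$ is not curvilinear, then $2\ell+4\le\kappa(R)\le p-2$. This is impossible in case iii). In case iv) it forces $\ell=1$, $p=8$, $\kappa(R)=6$, $s=2$ and $c=1$. By Lemma \ref{length}, $R=\C[u,v]/(u,v)^2$. A general $\gamma$ is a basis of $\n$, so $\Der(R)\gamma=\n^{\oplus2}$ and $e_R(\gamma)=0$, as required.

Finally let $R=\C[t]/(t^{\mu+1})$, so that $\kappa(R)=\mu(\ell+1)$. There is nothing to prove for $\mu=0$. For $\mu\ge1$, \eqref{budget} gives $s+c\le5$ unless $p\ge\mu(\ell+1)+5$. The latter is impossible in case iii). In case iv) it forces $\mu=1$ and $p\ge\ell+6\ge7$. If $n>p$, this means $(n,p,q)=(8,7,8)$, which is excluded. If $n=p$, then \eqref{budget} gives $s+c\le7$. In every case Lemma \ref{curves} applies.
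\end{proof}

\begin{rem}
When all the manifolds have the same dimension $n$, stable maps of closed manifolds are dense for $n\le8$ by Theorem \ref{mather}. By Theorems \ref{main} and \ref{composed}, the bound drops to $n\le6$ for manifolds with boundary, and to $n\le5$ both for corners of depth at least $2$ and for compositions. The last two bounds have the same cause, an $I_{2,2}$ point lying on two transverse hypersurfaces.
\end{rem}

\end{document}
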